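\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Exact convergence classes for Riemann sums\\ along the Dubins--Pitman sets}
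\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_nf$ be the $n$-th Riemann sum of a function $f$ on the circle. Along a set of integers of dimension $d$ these sums converge almost everywhere for $f\in L\log^{d-1}L$ (Dubins and Pitman), and along a set of infinite breadth they can diverge for bounded $f$ (Rudin). The standard examples to which neither theorem applies are the sets $D_r$ of primorials with $r$ prime factors removed. We solve the convergence problem for all of them: the exact class for $D_r$ is $L(\log L/\log\log L)^r$. We also prove that, for each non-integer $s>1$, the class $L\log^sL$ is exact for some set of breadth at most $\lceil s\rceil$, so that dimension cannot be replaced by breadth in the theorem of Dubins and Pitman. Finally we show that the critical logarithmic exponents of arbitrary sets of integers fill precisely $\{0\}\cup[1,\infty]$.
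\end{abstract}

\section{Introduction and results}

For an integrable function $f$ on $\T=\R/\Z$ and $n\in\N=\{1,2,\dots\}$, the $n$-th \emph{Riemann sum} of $f$ is
\begin{equation*}
R_nf(x):=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big).
\end{equation*}
These functions tend to $\int f$ in $L^1$. Whether they do so almost everywhere, as $n$ runs through an infinite set $S\subseteq\N$, depends on the divisibility relations within $S$ and on the size of $f$. Jessen \cite{Je} proved convergence for all $f\in L^1$ when $S$ is a \emph{chain}, i.e.\ totally ordered by divisibility, and Rudin \cite{Ru} showed that for $S=\N$ it can fail for bounded $f$. See \cite{DP,BW,Ka} for the subsequent development and \cite{RW} for a survey.

\subsection{Motivation and main results}

We use the following terminology.
\begin{itemize}
\item A \emph{weight} is a non-decreasing function $w:[0,\infty)\to[1,\infty)$, and $L_w$ is the class of all measurable $f$ with $\int|f|\,w(|f|)<\infty$. A weight is \emph{doubling} if $w(2t)/w(t)$ is bounded. All positive powers of
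\begin{equation*}
\ell(t):=\log(t+e^e)\qquad\text{and}\qquad\kappa(t):=\frac{\ell(t)}{\log\ell(t)}
\end{equation*}
are doubling weights. We have $L_{\ell^s}=L\log^sL$ and $L_{\kappa^r}=L(\log L/\log\log L)^r$.
\item $S$ is \emph{good} for $L_w$ if $R_nf\to\int f$ a.e.\ along $S$ for each $f\in L_w$.
\item $L_w$ is \emph{exact} for $S$ if $S$ is good for $L_w$ and if, for each weight $v$ with $v(t)=o(w(t))$ as $t\to\infty$, there is a non-negative $f\in L_v$ with $\limsup_{n\in S}R_nf=\infty$ a.e.
\item The \emph{dimension} of $S$ is the least $d$ for which there are chains $C_1,\dots,C_d$ with $S\subseteq\{\lcm(n_1,\dots,n_d):n_i\in C_i\}$.
\item A finite set of integers is \emph{independent} if none of its elements divides the least common multiple of the others. The \emph{breadth} of $S$ is the supremum of the cardinalities of its independent subsets.
\end{itemize}
Dubins and Pitman \cite{DP} proved that sets of dimension $d$ are good for $L\log^{d-1}L$. Rudin's theorem \cite{Ru} says that convergence fails for some bounded function when the breadth is infinite. Between these results lie the sets of finite breadth and infinite dimension. Let $p_1<p_2<\dots$ be the primes, let $P_k:=p_1\cdots p_k$, and let $\Omega(q)$ be the number of prime factors of $q$, counted with multiplicity. For $r\in\N$ put
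\begin{equation*}
D_r:=\{P_k/q:\ k\ge r,\ q\mid P_k,\ \Omega(q)=r\}.
\end{equation*}
Dubins and Pitman gave $D_1$ as an example of a set in this gap, and we call all $D_r$ the \emph{Dubins--Pitman sets}. Bugeaud and Weber \cite{BW} obtained convergence along $D_1$ for square integrable functions under an additional condition on the Fourier coefficients. The closest earlier work is that of Karagulyan \cite{Ka}. By a comparison with the strong maximal function he proved that $D_1$ is good for $L\log^2L$, hence for all $L^p$ with $p>1$, and he showed that it is not good for $L^1$. This left the exact class of $D_1$ undetermined. For $r\ge2$ we know of no published convergence theorem that covers even all bounded functions.

Our main result gives the exact class for every $r$.

\begin{theorem}\label{theo:main}
Let $r\in\N$.
\begin{compactenum}[a)]
\item Let $N_1\mid N_2\mid\dots$ be a chain, and let $S$ be an infinite subset of $\{N_k/q:\ k\in\N,\ q\mid N_k,\ \Omega(q)\le r\}$. Then, with a constant $C_r$ depending only on $r$,
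\begin{equation}\label{eq:weak}
\Big|\Big\{\sup_{n\in S}R_n|f|>\lambda\Big\}\Big|\le C_r\int\frac{|f|}{\lambda}\,\kappa\Big(\frac{|f|}{\lambda}\Big)^r\qquad(\lambda>0),
\end{equation}
and $S$ is good for $L(\log L/\log\log L)^r$.
\item The class $L(\log L/\log\log L)^r$ is exact for $D_r$.
\end{compactenum}
\end{theorem}

Thinning out the admissible denominators $q$ produces a continuum of further exact classes.

\begin{theorem}\label{theo:exponents}
Let $r\ge2$ be an integer.
\begin{compactenum}[a)]
\item For each $s\in(r-1,r)$ there is a set of breadth at most $r$ for which $L\log^sL$ is exact.
\item There is a set of breadth at most $r$ for which $L(\log L/\log\log L)^r$ is exact.
\end{compactenum}
\end{theorem}

In the opposite direction, no set has an exact class strictly between that of a chain and that of $D_1$.

\begin{theorem}\label{theo:gap}
Suppose that $S\subseteq\N$ is not a finite union of chains. Then for each weight $v=o(\kappa)$ there is a non-negative $f\in L_v$ with $\limsup_{n\in S}R_nf=\infty$ a.e.
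\end{theorem}

\noindent The proofs occupy Subsections~\ref{subsec:main} to \ref{subsec:gap}.

\begin{corollary}\label{coro:breadth}
For each $b\ge2$ there is a set of breadth at most $b$ which is not good for $L\log^sL$ for any $s<b$. In particular, the theorem of Dubins and Pitman becomes false if dimension is replaced by breadth.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:exponents}b with $r=b$, and note that $\ell^s=o(\kappa^b)$ for $s<b$.
\end{proof}

Define the \emph{critical exponent} of $S$ as the infimum of all $s\ge0$ such that $S$ is good for $L\log^sL$, with $\inf\emptyset=\infty$.

\begin{corollary}\label{coro:spectrum}
The set of all critical exponents of infinite subsets of $\N$ is $\{0\}\cup[1,\infty]$.
\end{corollary}
\begin{proof}
Finite unions of chains have exponent $0$ by Jessen's theorem, and all other sets have exponent at least $1$ by Theorem~\ref{theo:gap}. The positive integers occur by Theorem~\ref{theo:main}b, the remaining numbers in $(1,\infty)$ by Theorem~\ref{theo:exponents}a, and $\infty$ by Rudin's theorem.
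\end{proof}

\begin{remark}
For the two-dimensional set $\{2^i3^j:i,j\ge0\}$ the class $L\log L$ is exact, see \cite{DP,Ka} or case (C) in Subsection~\ref{subsec:gap}. So the infinite-dimensional set $D_1$ is good for a strictly larger class. Theorem~\ref{theo:gap} may be compared with the result of Stokolos \cite{St} that translation invariant bases of axis-parallel rectangles in the plane differentiate either $L^1$ or no class essentially larger than $L\log L$. For Riemann sums the gap is smaller by a factor $\log\log L$.
\end{remark}

\begin{question}
Is there a set whose exact class lies strictly between $L\log L/\log\log L$ and $L\log L$?
\end{question}

\begin{conjecture}
Every set of breadth $b$ is good for $L\log^bL$.
\end{conjecture}

By Corollary~\ref{coro:breadth} this exponent could not be lowered. We do not prove the conjecture, and we do not decide whether convergence holds for bounded functions along every set of finite breadth.

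\subsection{Notation and further results}

Lebesgue measure on $\T$ is denoted by $|\cdot|$. For $N\in\N$ let $I(N)$ be the set of prime powers $\pi=p^i>1$ that divide $N$. We call them the \emph{digits} of $N$. For $n\mid N$ let
\begin{equation*}
K(n):=\{\pi\in I(N):\pi\nmid n\}
\end{equation*}
be the set of digits \emph{kept} by $n$. The following lemmas, as well as Lemma~\ref{lemma:duality} below, are proved in Subsection~\ref{subsec:lemmas}.

\begin{lemma}\label{lemma:digits}
For each $N$ there are independent random variables $\xi_0$ and $\xi_\pi$ $(\pi\in I(N))$ on $\T$ which generate the Borel $\sigma$-algebra, such that $\xi_{p^i}$ is uniformly distributed on $\{0,\dots,p-1\}$ and
\begin{equation*}
R_nf=\EE\big[f\,\big|\,\xi_0,\ (\xi_\pi)_{\pi\in K(n)}\big]\qquad\text{for all }n\mid N\text{ and }f\in L^1.
\end{equation*}
\end{lemma}

A \emph{test} of \emph{height} $t$ and \emph{gain} $g$ for a finite set $S'\subset\N$ is a set $E\subseteq\T$ of positive measure with
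\begin{equation*}
\Big|\Big\{\max_{n\in S'}R_n1_E\ge1/t\Big\}\Big|\ge g\,t\,|E|.
\end{equation*}

\begin{lemma}\label{lemma:divergence}
Let $w$ be a doubling weight and $c>0$. Suppose that, for each $m$, some finite subset of $S\cap[m,\infty)$ has a test of height $t\ge m$ and gain $c\,w(t)$. Then for each weight $v=o(w)$ there is a non-negative $f\in L_v$ with $\limsup_{n\in S}R_nf=\infty$ a.e.
\end{lemma}

\begin{lemma}\label{lemma:test}
Let $V\subseteq I(N)$ consist of $\nu\ge2$ digits, each a power of a prime $\ge\nu$. Let $S'$ be a non-empty set of divisors of $N$ such that the sets $K(n)\cap V$ $(n\in S')$ are distinct and have $r$ elements each. Then $S'$ has a test of gain $2^{-r-2}\card S'$, whose height $t$ satisfies
\begin{equation*}
t\ge\nu^{\nu-r},\qquad\ell(t)\le C\nu\log(e\nu),\qquad\kappa(t)\le C\nu
\end{equation*}
with an absolute constant $C$.
\end{lemma}

\subsection{The covering argument}\label{subsec:covering}

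The convergence statements rest on two propositions about a finite product space $X=X_1\times\dots\times X_m$ with the uniform probability $\PP$. Fix $r\in\N$.
\begin{itemize}
\item A \emph{pattern} $\alpha$ is a set of pairs $(i,y)$ with $y\in X_i$ and with distinct first entries. These first entries form $\dom\alpha$. We write $[\alpha]:=\{x\in X:x_i=y\text{ for all }(i,y)\in\alpha\}$ and $\PP(\alpha):=\PP([\alpha])$. The empty pattern is allowed.
\item A \emph{stem} of length $\tau\ge0$ is a pattern with domain $\{1,\dots,\tau\}$.
\item A \emph{box} is a pair $B=(u,\alpha)$, where $u$ is a stem and $\alpha$ is a pattern with $\card\alpha\le r$ and $\dom\alpha\cap\dom u=\emptyset$. We use the letter $B$ also for the set $[u]\cap[\alpha]$.
\item For a family $\cA$ of boxes and a pattern $\beta$, the \emph{load} of $\beta$ at $x\in X$ is
\begin{equation*}
\Lambda_\beta(x):=\sum_{(u,\alpha)\in\cA:\ x\in[u],\ \alpha\supseteq\beta}\PP(\alpha\setminus\beta).
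\end{equation*}
The \emph{overlap} of $\cA$ is $Z:=\sum_{B\in\cA}1_B$, and its \emph{mass} is $\mu:=\EE Z$.
\end{itemize}

\begin{proposition}\label{prop:selection}
Each family $\cB$ of boxes has a subfamily $\cA$, of mass $\mu$, such that
\begin{compactenum}[a)]
\item $\PP\big(\bigcup_{B\in\cB}B\big)\le2^r\mu$,
\item all loads of $\cA$ are at most $2$ at every point,
\item two distinct boxes $(u,\alpha),(u',\alpha')\in\cA$ with a common point have $\alpha\ne\alpha'$.
\end{compactenum}
\end{proposition}

\begin{proposition}\label{prop:tail}
If $\cA$ has properties b) and c), then
\begin{equation*}
\PP\big(Z>(r+1)!\,k^r\big)\le\frac{2^{r+k}}{k!}\,\mu\qquad\text{for all }k\in\N.
\end{equation*}
\end{proposition}

A tail bound of this kind is turned into a maximal inequality by the last lemma.

\begin{lemma}\label{lemma:duality}
Let $\varphi:[1,\infty)\to[1,\infty)$ be increasing and unbounded, with $\varphi(2y)/\varphi(y)$ bounded, and let $A,\eta>0$. Let $f,Z\ge0$ be functions on $X$ such that $\mu:=\EE Z\le\EE[fZ]$ and
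\begin{equation}\label{eq:tail}
\PP\big(Z>A\varphi(k)\big)\le A\,\mu\,k^{-\eta k}\qquad\text{for all }k\in\N.
\end{equation}
Then $\mu\le C\,\EE\big[f\,\varphi(\kappa(f))\big]$, where $C$ depends only on $\varphi$, $A$ and $\eta$.
\end{lemma}

\section{Proofs}

\subsection{Proofs of Lemmas~\ref{lemma:digits}--\ref{lemma:duality}}\label{subsec:lemmas}

Since $\kappa\ge e$ and $\frac12\log\ell\le\log\kappa\le\log\ell$, we have
\begin{equation}\label{eq:kappa}
\tfrac12\,\ell\le\kappa\log\kappa\le\kappa\log(e\kappa)\le2\ell.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:digits}]
For $x\in[0,1)$ let $z:=\lfloor Nx\rfloor$ and $\xi_0:=Nx-z$. If $p^a$ is the exact power of $p$ in $N$, expand
\begin{equation*}
z\bmod p^a=\sum_{i=1}^a\xi_{p^i}\,p^{a-i},\qquad\xi_{p^i}\in\{0,\dots,p-1\}.
\end{equation*}
By the Chinese remainder theorem these variables are independent, have the stated distributions, and determine $x$. Adding $j/n$ to $x$ leaves $\xi_0$ unchanged and adds $jN/n$ to $z$ modulo $N$. Hence $R_n$ is the conditional expectation given $\xi_0$ and $z\bmod N/n$. If $p^b$ is the exact power of $p$ in $n$, then $z\bmod p^{a-b}$ carries the same information as the $\xi_{p^i}$ with $i>b$, and these are the digits with $p^i\nmid n$.
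\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:divergence}]
We use random translations as in Stein \cite{Ste}. As $w$ is doubling, $v(kt)/w(t)\to0$ as $t\to\infty$ for each fixed $k\in\N$. So there are finite sets $S_k\subset S\cap[k,\infty)$ with tests $E_k$ of height $t_k\ge1$ and gain $c\,w(t_k)$, such that $k^2v(kt_k)\le2^{-k}w(t_k)$. Let
\begin{equation*}
U_k:=\Big\{\max_{n\in S_k}R_n1_{E_k}\ge1/t_k\Big\},\qquad M_k:=\big\lceil k/|U_k|\big\rceil\le2k/|U_k|.
\end{equation*}
The expected measure of the set left uncovered by $M_k$ independent uniform translates of $U_k$ is $(1-|U_k|)^{M_k}\le e^{-k}$. Fix translations that leave at most this measure uncovered, and let $F_k$ be the union of the corresponding translates of $E_k$. Then
\begin{equation*}
kt_k\,v(kt_k)\,|F_k|\le\frac{2k^2\,t_k\,v(kt_k)\,|E_k|}{|U_k|}\le\frac{2^{1-k}}{c}.
\end{equation*}
In particular $\sum_k|F_k|<\infty$, so the supremum $f:=\sup_kkt_k1_{F_k}$ is attained a.e., and $f\in L_v$. As $R_n$ commutes with translations, $\max_{n\in S_k}R_nf\ge k$ outside a set of measure at most $e^{-k}$. The Borel--Cantelli lemma finishes the proof.
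\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:test}]
For $\pi=p^i\in V$ let $G_\pi:=\{\xi_\pi<\lfloor p/\nu\rfloor\}$. These events are independent, and
\begin{equation}\label{eq:G}
\frac1{2\nu}\le|G_\pi|\le\frac1\nu.
\end{equation}
Let $E:=\bigcap_{\pi\in V}G_\pi$ and $t:=\nu^{-r}/|E|$. Then $\nu^{\nu-r}\le t\le(2\nu)^\nu$, which gives the bounds for $\ell(t)$ and $\kappa(t)$. For $n\in S'$ let $U_n$ be the set where $G_\pi$ occurs for all $\pi\in K(n)\cap V$ and for no other $\pi\in V$. The $U_n$ are disjoint, and
\begin{equation*}
|U_n|\ge(2\nu)^{-r}(1-1/\nu)^\nu\ge2^{-r-2}\,t\,|E|.
\end{equation*}
By Lemma~\ref{lemma:digits}, on $U_n$ we have $R_n1_E=|E|\big/\prod_{\pi\in K(n)\cap V}|G_\pi|\ge\nu^r|E|=1/t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:duality}]
As $\varphi$ grows at most polynomially, there is $H\ge\max(1,4/\eta)$ with
\begin{equation*}
A^2\sum_{k\ge H}\varphi(k+1)\,k^{-\eta k/2}\le\tfrac12.
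\end{equation*}
Consider a point where $Z>A\varphi(2H\kappa(f))$, and let $k$ be the largest integer with $Z>A\varphi(k)$. Then $k\ge H\kappa(f)\ge H$. By \eqref{eq:kappa}, $k\log k\ge\frac H2\ell(f)$, so that $f\le k^{\eta k/2}$. Therefore, at every point,
\begin{equation*}
fZ\le A\,f\,\varphi(2H\kappa(f))+\sum_{k\ge H}k^{\eta k/2}A\varphi(k+1)\,1_{\{Z>A\varphi(k)\}}.
\end{equation*}
Taking expectations and using \eqref{eq:tail} we get $\mu\le A\,\EE[f\varphi(2H\kappa(f))]+\mu/2$. The claim follows because $\varphi(2Hy)/\varphi(y)$ is bounded.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:selection} and \ref{prop:tail} and of Theorem~\ref{theo:main}}\label{subsec:main}

Deriving a maximal inequality from a greedily chosen subfamily with small overlap is the method of C\'ordoba and Fefferman \cite{CF}. Our version has two additional ingredients.
\begin{compactitem}[-]
\item The selection rule bounds the loads of all patterns. This is a relative of the spread condition from the theory of sunflowers, see \cite{ALWZ}. We impose it at every point, not just on average over the stems.
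\item Large overlap is reduced to many disjoint events by the sunflower lemma, an idea of Erd\H os and Tetali \cite{ET}. Here the events depend on the stem and are not independent. The pointwise bound on the loads still yields the factor $1/k!$, which is responsible for the $\log\log L$ in Theorem~\ref{theo:main}.
\end{compactitem}

\begin{proof}[Proof of Proposition~\ref{prop:selection}]
Inspect the boxes of $\cB$ one by one, in an order in which the lengths of the stems do not decrease. When $(u,\alpha)$ is inspected, each load of the family accepted so far is constant on $[u]$. Accept $(u,\alpha)$ if this constant is less than $1$ for every $\beta\subseteq\alpha$. Let $\cA$ be the family of all accepted boxes, and let $\Lambda_\beta$ denote its loads.

b) Consider the last accepted box that contributes to $\Lambda_\beta(x)$. Its contribution is at most $1$, and the earlier contributions add up to less than $1$.

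c) Suppose that $(u,\alpha)$ has been accepted and that a later box $(u',\alpha)$ meets it. Then $[u']\subseteq[u]$, so the load of $\alpha$ on $[u']$ is already at least $1$, and $(u',\alpha)$ is rejected.

a) Let $x$ lie in $(u,\alpha)\in\cB$. If this box is accepted, then $\Lambda_\alpha(x)\ge1$. If it is rejected, then $\Lambda_\beta(x)\ge1$ for some $\beta\subseteq\alpha$. In both cases $\sum_\beta1_{[\beta]}(x)\Lambda_\beta(x)\ge1$, where the sum is over all patterns. Hence
\begin{equation*}
\PP\Big(\bigcup_{B\in\cB}B\Big)\le\sum_\beta\EE\big[1_{[\beta]}\Lambda_\beta\big]
=\sum_{(u,\alpha)\in\cA}\ \sum_{\beta\subseteq\alpha}\PP(u)\,\PP(\beta)\,\PP(\alpha\setminus\beta)\le2^r\mu.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Fix a linear order on $\cA$ in which the lengths of the stems do not decrease. For a pattern $\beta$ let $\cA^\beta:=\{(u,\alpha)\in\cA:\alpha\supseteq\beta\}$. A \emph{$\beta$-sequence} is an increasing sequence of boxes $B_i=(u_i,\alpha_i)\in\cA^\beta$ for which the sets $\dom(\alpha_i\setminus\beta)$ are pairwise disjoint.

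\textbf{Step 1:}\quad The sunflower lemma \cite{ER} states that among more than $j!\,k^j$ distinct sets of cardinality $j$ there are $k+1$ whose pairwise intersections all coincide. Suppose that $Z(x)>(r+1)!\,k^r$, so that $Z(x)>\sum_{j=0}^rj!\,k^j$. By property c), the boxes $(u,\alpha)\in\cA$ containing $x$ have distinct patterns $\alpha$. Hence $k+1$ of these patterns have the same pairwise intersection $\beta$. As they all agree with $x$, their parts outside $\beta$ have disjoint domains. So $x$ lies in all boxes of some $\beta$-sequence $B_0<\dots<B_k$.

\textbf{Step 2:}\quad Fix $\beta$. For $B=(u,\alpha)\in\cA^\beta$ let
\begin{equation*}
a(B):=\PP(\alpha\setminus\beta),\qquad
\sigma(B):=\sum_{B'=(u',\alpha')\in\cA^\beta:\ B'\le B,\ [u']\supseteq[u]}a(B').
\end{equation*}
For a given $x$, list in increasing order the boxes $(u,\alpha)\in\cA^\beta$ with $x\in[u]$. Their stems are nested, so along this list the numbers $\sigma(B)$ are the partial sums of the numbers $a(B)$. By property b) they do not exceed $2$.

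Let $B_0<\dots<B_j$ be a $\beta$-sequence and $Q:=B_0\cap\dots\cap B_j$. We claim that for all $h\ge0$
\begin{equation}\label{eq:extensions}
\sum\PP(Q\cap B_{j+1}\cap\dots\cap B_{j+h})\le\PP(Q)\,\frac{(2-\sigma(B_j))^h}{h!},
\end{equation}
where the sum is over all extensions to a $\beta$-sequence $B_0<\dots<B_{j+h}$.

This is trivial for $h=0$. Let $h\ge1$, and assume the claim for $h-1$ and all $\beta$-sequences. Let $B=(u,\alpha)$ be a possible choice for $B_{j+1}$. The event $Q\cap[u]$ depends only on the coordinates in $\dom u\cup\dom\alpha_0\cup\dots\cup\dom\alpha_j$, and this set is disjoint from $\dom(\alpha\setminus\beta)$. As $Q\subseteq[\beta]$, it follows that $\PP(Q\cap B)=\PP(Q\cap[u])\,a(B)$. By the inductive hypothesis, the left side of \eqref{eq:extensions} is therefore at most
\begin{equation*}
\int_Q\ \sum_{B=(u,\alpha)\in\cA^\beta:\ B>B_j,\ x\in[u]}a(B)\,\frac{(2-\sigma(B))^{h-1}}{(h-1)!}\;d\PP(x).
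\end{equation*}
For $x\in Q$ the box $B_j$ belongs to the list of $x$. So the intervals $(\sigma(B)-a(B),\sigma(B)]$ that occur in the inner sum are disjoint and lie in $[\sigma(B_j),2]$. Hence the inner sum is at most
\begin{equation*}
\int_{\sigma(B_j)}^2\frac{(2-y)^{h-1}}{(h-1)!}\,dy=\frac{(2-\sigma(B_j))^h}{h!},
\end{equation*}
which proves \eqref{eq:extensions}.

\textbf{Step 3:}\quad Step 1 and \eqref{eq:extensions}, with $j=0$ and $h=k$, give
\begin{equation*}
\PP\big(Z>(r+1)!\,k^r\big)\le\sum_\beta\sum_{B_0\in\cA^\beta}\PP(B_0)\,\frac{2^k}{k!}\le\frac{2^{r+k}}{k!}\,\mu,
\end{equation*}
because each box belongs to $\cA^\beta$ for at most $2^r$ patterns $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textbf{Step 1:}\quad To prove \eqref{eq:weak} we may assume that $f\ge0$ is integrable and that $\lambda=1$. By monotone convergence we may replace $S$ by a finite subset $S'$. Fix for each $n\in S'$ a representation $n=N_k/q$ with $\Omega(q)\le r$, let $J$ be the largest index $k$ that occurs, and apply Lemma~\ref{lemma:digits} with $N=N_J$.

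The sets $K(N_J)\subseteq\dots\subseteq K(N_1)$ are nested. So we can number the digits $1,\dots,m$ in such a way that $K(N_k)=\{1,\dots,\tau_k\}$ for all $k\le J$. For $n=N_k/q$ we have
\begin{equation*}
K(n)=\{1,\dots,\tau_k\}\cup e_n,
\end{equation*}
where $e_n$ consists of the prime powers that divide $N_k$ but not $n$. There are exactly $\Omega(q)\le r$ of them.

Fix the value of $\xi_0$. Then $f$ becomes a function on the finite product space $X$ of the digits, and $R_nf(x)$ is the mean of $f$ over the box $(u,\alpha)\ni x$ with stem length $\tau_k$ and $\dom\alpha=e_n$. Let $\cB$ be the family of all such boxes, for $n\in S'$, on which the mean of $f$ exceeds $1$. Its union is $\{\max_{n\in S'}R_nf>1\}$. Choose $\cA\subseteq\cB$ as in Proposition~\ref{prop:selection}. Then
\begin{equation}\label{eq:reduction}
\PP\Big(\max_{n\in S'}R_nf>1\Big)\le2^r\mu\qquad\text{and}\qquad\mu\le\EE[fZ].
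\end{equation}

\textbf{Step 2:}\quad As $2^k/k!\le(2e/k)^k=O(k^{-k/2})$, Proposition~\ref{prop:tail} gives \eqref{eq:tail} with $\varphi(y)=y^r$, $\eta=\frac12$ and a constant $A$ depending only on $r$. Lemma~\ref{lemma:duality} and \eqref{eq:reduction} yield
\begin{equation*}
\PP\Big(\max_{n\in S'}R_nf>1\Big)\le C_r\,\EE\big[f\kappa(f)^r\big].
\end{equation*}
Integration over $\xi_0$ proves \eqref{eq:weak}.

\textbf{Step 3:}\quad Let $\Phi(t):=t\kappa(t)^r$ and $f\in L_{\kappa^r}$. The function $\Phi$ is doubling. Truncating $f$ and approximating the truncation in $L^1$ by continuous functions with the same bound, we find continuous $g_i$ with $\int\Phi(|f-g_i|/\lambda)\to0$ for each $\lambda>0$. In particular $\|f-g_i\|_1\to0$. As $R_ng_i\to\int g_i$ everywhere, \eqref{eq:weak} gives, for all large $i$,
\begin{equation*}
\Big|\Big\{\limsup_{n\in S}\big|R_nf-\textstyle\int f\big|>2\lambda\Big\}\Big|
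\le\Big|\Big\{\displaystyle\sup_{n\in S}R_n|f-g_i|>\lambda\Big\}\Big|
\le C_r\int\Phi\big(|f-g_i|/\lambda\big).
\end{equation*}
So the left side vanishes for each $\lambda>0$, and a) is proved.

\textbf{Step 4:}\quad By a), the set $D_r$ is good for $L_{\kappa^r}$. For $\nu\ge2r$ apply Lemma~\ref{lemma:test} with $N=P_{2\nu}$, with $V=\{p_{\nu+1},\dots,p_{2\nu}\}$, and with the set $S'$ of all $N/q$, where $q$ is a product of $r$ distinct elements of $V$. Then $S'\subset D_r\cap[P_\nu,\infty)$. We obtain a test of height $t\ge\nu^{\nu-r}$ and gain $2^{-r-2}\binom\nu r\ge c\,\kappa(t)^r$, where $c>0$ depends only on $r$. Now b) follows from Lemma~\ref{lemma:divergence}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:exponents}}\label{subsec:exponents}

By an \emph{$r$-partite hypergraph of order $n$} we mean a vertex set divided into $r$ parts of $n$ vertices each, together with a family $\cH$ of \emph{edges}, each of which consists of one vertex from every part. Fix $s\in(r-1,r)$ and let
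\begin{equation*}
\varphi(y):=\big(y\log(ey)\big)^s.
\end{equation*}
All constants in this subsection depend only on $r$ and $s$. The next lemma is a variant of the random construction of sets of prescribed combinatorial dimension by Blei and K\"orner \cite{BK}.

\begin{lemma}\label{lemma:hypergraph}
There is $A_0$ such that for all large $n$ there is an $r$-partite hypergraph of order $n$ with at least $\varphi(n)/2$ edges, in which each set of $k\ge1$ vertices contains at most $A_0\varphi(k)$ edges.
\end{lemma}

\begin{proof}
For large $n$ we have $\rho:=\varphi(n)/n^r\le1$. Include each possible edge independently with probability $\rho$. With probability tending to $1$ there are at least $\varphi(n)/2$ edges. Let $\delta:=(r-s)/2$. For $1\le k\le rn$,
\begin{equation*}
\frac{k^r\rho}{\varphi(k)}=\Big(\frac kn\Big)^{r-s}\Big(\frac{\log(en)}{\log(ek)}\Big)^s\le C_0\Big(\frac k{rn}\Big)^\delta,
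\end{equation*}
because the quotient of the logarithms is at most $1+\log(n/k)$ if $k\le n$, and at most $1$ otherwise. Let $A_0:=\max(1,1/\delta,e^4C_0)$ and $T:=A_0\varphi(k)\ge A_0k$. By Chernoff's bound, a given set of $k$ vertices contains more than $T$ edges with probability at most
\begin{equation*}
\Big(\frac{ek^r\rho}{T}\Big)^T\le e^{-3k}\Big(\frac k{rn}\Big)^k.
\end{equation*}
There are at most $(ern/k)^k$ such sets, and $\sum_{k\ge1}e^{-2k}<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exponents}]
Choose $r$-partite hypergraphs $\cH_j$ of orders $n_j\to\infty$: for a) those from Lemma~\ref{lemma:hypergraph}, and for b) the complete ones. As their vertex sets take pairwise disjoint sets $V_j$ of $\nu_j:=rn_j$ primes, all elements of $V_j$ being at least $\nu_j$. Let $N_j$ be the product of the primes in $V_1\cup\dots\cup V_j$, and let
\begin{equation*}
S_j:=\Big\{N_j\Big/\prod_{p\in e}p:\ e\in\cH_j\Big\},\qquad S:=\bigcup_jS_j.
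\end{equation*}

\textbf{Step 1:}\quad We show that $S$ has breadth at most $r$. For $i<j$ each element of $S_i$ divides each element of $S_j$, so an independent set lies in a single $S_j$. Suppose that the edges $e_0,\dots,e_r\in\cH_j$ give an independent set. Then for each $i$ there is a vertex $y_i$ which lies in all these edges except $e_i$. The $y_i$ are distinct. As $r\ge2$, any two of them lie in a common edge and hence in different parts. This is impossible, because there are only $r$ parts.

\textbf{Step 2:}\quad Apply Lemma~\ref{lemma:test} to $N_j$, $V_j$ and $S_j$. We get tests of heights $t_j\to\infty$ and gains $2^{-r-2}\card\cH_j$. These gains are at least $c\,\ell(t_j)^s$ in case a), and at least $c\,\kappa(t_j)^r$ in case b). As $\min S_j\ge N_{j-1}\to\infty$, Lemma~\ref{lemma:divergence} proves the divergence part of exactness in both cases. The convergence part of b) is contained in Theorem~\ref{theo:main}a.

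For a) it suffices to prove \eqref{eq:weak} with $\ell^s$ in place of $\kappa^r$, because Step 3 of the proof of Theorem~\ref{theo:main} applies to any doubling weight. Carry out Step 1 of that proof for $S'=S_1\cup\dots\cup S_J$. This yields a family $\cA$ that satisfies \eqref{eq:reduction} and whose loads are at most $2$. Each of its boxes $(u,\alpha)$ has stem length $\tau_j$ and $\dom\alpha\in\cH_j$ for some $j\le J$, and the first $\tau_j$ coordinates are the primes in $V_{j+1}\cup\dots\cup V_J$. By \eqref{eq:kappa} we have $\varphi(\kappa)\le2^s\ell^s$. So, by Lemma~\ref{lemma:duality}, it remains to verify \eqref{eq:tail} for our function $\varphi$.

\textbf{Step 3:}\quad Fix a stem $u$ of length $\tau_j$, and let
\begin{equation*}
\cA_u:=\{\alpha:(u,\alpha)\in\cA\},\qquad Z_u:=\sum_{\alpha\in\cA_u}1_{[\alpha]},\qquad\mu_u:=\EE Z_u.
\end{equation*}
Choose $A_1\ge2(r+1)^{r-1}$ such that $A_0\varphi(rk)\le A_1\varphi(k)$ for all $k\in\N$. Call a sequence $\alpha_0,\dots,\alpha_k$ in $\cA_u$ \emph{growing} if no $\dom\alpha_i$ is contained in the union of the preceding domains. Let $W(x)$ be the number of growing sequences $\alpha_0,\dots,\alpha_k$ with $x\in[\alpha_i]$ for all $i$.

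Distinct patterns that agree with $x$ have distinct domains, and the union of at most $k$ edges contains at most $A_1\varphi(k)$ edges. So, if $Z_u(x)>2A_1\varphi(k)$, there are at least $A_1\varphi(k)$ choices for each term, and $W(x)\ge(A_1\varphi(k))^k$.

To estimate $\EE W$, suppose that $\alpha_0,\dots,\alpha_{i-1}$ are compatible, with $1\le i\le k$, and let $\gamma$ be their union. If $\alpha$ is a possible next term compatible with $\gamma$, then $\beta:=\alpha\cap\gamma$ has at most $r-1$ elements, and $\PP(\gamma\cup\alpha)=\PP(\gamma)\PP(\alpha\setminus\beta)$. There are at most $(rk+1)^{r-1}$ such $\beta$. For each of them $\sum_{\alpha\in\cA_u,\,\alpha\supseteq\beta}\PP(\alpha\setminus\beta)\le2$, by the bound on the loads. Hence
\begin{equation*}
\EE W\le\mu_u\big(2(rk+1)^{r-1}\big)^k\le\mu_u\big(A_1k^{r-1}\big)^k.
\end{equation*}
As $\varphi(k)\ge k^s$, Markov's inequality gives
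\begin{equation*}
\PP\big(Z_u>2A_1\varphi(k)\big)\le\mu_u\,k^{-(s-r+1)k}\qquad(k\in\N).
\end{equation*}
Moreover $\PP(Z_u>0)\le\mu_u$. Since $s-r+1>0$ and $\varphi(k+1)^{1/s}=O(k\log(ek))$, summation over the ranges $2A_1\varphi(k)<Z_u\le2A_1\varphi(k+1)$ shows that there are constants $c_1,C_1>0$ with
\begin{equation}\label{eq:block}
\EE\exp\big(c_1Z_u^{1/s}\big)\le1+C_1\mu_u.
\end{equation}

\textbf{Step 4:}\quad Let $\cF_j$ be generated by the first $\tau_j$ coordinates, where $\tau_0:=m$. For $1\le j\le J$ and $x\in X$ let $u$ be the stem of length $\tau_j$ with $x\in[u]$, and put
\begin{equation*}
Z_j(x):=Z_u(x),\qquad\mu_j(x):=\mu_u,\qquad Y_j:=\exp\big(c_1Z_j^{1/s}\big).
\end{equation*}
Then $\mu_j$ is $\cF_j$-measurable, $Y_j$ is $\cF_{j-1}$-measurable, and $\EE[Y_j\mid\cF_j]\le1+C_1\mu_j$ by \eqref{eq:block}. Furthermore
\begin{equation*}
Z=\sum_jZ_j,\qquad\sum_j\mu_j=\Lambda_\emptyset\le2,\qquad\sum_j\EE\mu_j=\mu.
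\end{equation*}
Conditioning successively on $\cF_1,\dots,\cF_{j-1}$ gives $\EE\big[\prod_{i<j}Y_ie^{-C_1\mu_i}\bigm|\cF_{j-1}\big]\le1$, and hence $\EE\big[\prod_{i<j}Y_i\bigm|\cF_{j-1}\big]\le e^{2C_1}$. As $y\mapsto y^{1/s}$ is subadditive,
\begin{equation*}
\EE\big[\exp(c_1Z^{1/s})-1\big]\le\EE\Big[\prod_jY_j-1\Big]
=\sum_j\EE\Big[(Y_j-1)\prod_{i<j}Y_i\Big]\le C_1e^{2C_1}\mu.
\end{equation*}
Let $A:=\max(c_1^{-s},C_1e^{2C_1})$. If $Z>A\varphi(k)$, then $\exp(c_1Z^{1/s})-1\ge(ek)^k-1\ge k^k$. So Markov's inequality yields \eqref{eq:tail} with $\eta=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:gap}}\label{subsec:gap}

We first reduce a large antichain to one of three configurations. Statements of this type are known as results on unavoidable traces, see \cite{BB}.

\begin{lemma}\label{lemma:ramsey}
For each $M\in\N$, every sufficiently large finite family of sets, none of which contains another, has members $K_0,\dots,K_M$ for which one of the following holds.
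\begin{compactenum}[(A)]
\item There are points $\pi_0,\dots,\pi_M$ with $\pi_l\in K_i\Leftrightarrow i=l$.
\item There are points $\pi_0,\dots,\pi_M$ with $\pi_l\in K_i\Leftrightarrow i\ne l$.
\item There are points $\pi_1,\dots,\pi_M$ and $\pi'_1,\dots,\pi'_M$ with $\pi_l\in K_i\Leftrightarrow i\ge l$ and $\pi'_l\in K_i\Leftrightarrow i<l$.
\end{compactenum}
\end{lemma}

\begin{proof}
Number the sets. For $i<j$ choose $y_{i,j}\in K_j\setminus K_i$ and $y'_{i,j}\in K_i\setminus K_j$. Colour a triple of indices by recording, for each of its three pairs, whether the two points chosen for this pair lie in the third set. By Ramsey's theorem there are $M+3$ indices all of whose triples have the same colour. Rename them $-1,0,\dots,M+1$, keeping their order. Then there are $a,b,c\in\{0,1\}$ such that $1_{K_k}(y_{i,j})$ equals $a$ for $k<i$, equals $b$ for $i<k<j$, and equals $c$ for $k>j$.
\begin{compactitem}[-]
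\item If $b=0$ and $c=0$, the points $y_{-1,l}$ give (A).
\item If $b=1$ and $a=1$, the points $y_{l,M+1}$ give (B).
\item If $b=0$ and $c=1$, the points $\pi_l:=y_{-1,l}$ are as required in (C).
\item If $b=1$ and $a=0$, the points $\pi_l:=y_{l-1,M+1}$ are as required in (C).
\end{compactitem}
The same argument for the $y'_{i,j}$, with the order of the indices reversed, gives (A), or (B), or the points $\pi'_l$ required in (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:gap}]
By Dilworth's theorem \cite{Di}, a partially ordered set whose antichains have at most $k$ elements is a union of $k$ chains. Hence, for each $m$, the set $S\cap[m,\infty)$ contains arbitrarily large finite antichains for divisibility. Let $\nu\ge2$, take such an antichain of sufficient size, and let $N$ be its least common multiple. The corresponding sets $K(n)\subseteq I(N)$ are pairwise incomparable. Lemma~\ref{lemma:ramsey} with $M=2\nu$ provides elements $n_0,\dots,n_{2\nu}$ such that the sets $K_i=K(n_i)$ satisfy (A), (B) or (C).

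In each case we find, for a subset of these elements, a test of height $t\ge\nu$ and gain $c\,\kappa(t)$, where $c>0$ is an absolute constant. As $m$ and $\nu$ are arbitrary, the theorem then follows from Lemma~\ref{lemma:divergence}.

If $p^i\in K(n)$, then $p^j\in K(n)$ for all digits $p^j$ with $j>i$. So in cases (A) and (B) the digits $\pi_l$ are powers of distinct primes, and $\nu$ of them are powers of primes $\ge\nu$. Let $V$ be a set of $\nu$ such digits, and let $S':=\{n_l:\pi_l\in V\}$.

\textbf{Case (A):}\quad Lemma~\ref{lemma:test} with $r=1$ gives a test of height $t\ge\nu^{\nu-1}\ge\nu$ and gain $\nu/8\ge c\,\kappa(t)$.

\textbf{Case (B):}\quad Choose events $G_\pi$ $(\pi\in V)$ as in \eqref{eq:G}, and let $E$ be their intersection and $t:=2\nu$. For $\pi_l\in V$ let $U_l$ be the set where $G_{\pi_l}$ fails and all other $G_\pi$ occur. The $U_l$ are disjoint, $|U_l|\ge(\nu-1)|E|\ge t|E|/4$, and $R_{n_l}1_E=|G_{\pi_l}|\ge1/t$ on $U_l$. So $E$ is a test of height $t$ and gain $\nu/4\ge c\,\kappa(t)$.

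\textbf{Case (C):}\quad We build a staircase of rectangles of comparable measure, as in \cite{St}. The $4\nu$ digits $\pi_l,\pi'_l$ are distinct. Each digit determines an event of measure in $[\frac13,\frac12]$. So a pair of digits determines both a \emph{large} event, of measure in $[\frac13,\frac12]$, and a \emph{small} one, of measure in $[\frac19,\frac14]$.

For $h=1,\dots,\nu$ we choose successively an event $F_h$ determined by the digits $\pi_{2h-1},\pi_{2h}$ and an event $F'_h$ determined by $\pi'_{2h-1},\pi'_{2h}$. If $\prod_{l<h}|F_l|/|F'_l|\ge1$, we take $F_h$ small and $F'_h$ large. Otherwise we take $F_h$ large and $F'_h$ small. Then all products $\prod_{l\le h}|F_l|/|F'_l|$ lie in $[\frac29,\frac92]$. Let
\begin{equation*}
E:=\bigcap_{h=1}^\nu(F_h\cap F'_h),\qquad
Q_i:=\bigcap_{h\le i}F_h\cap\bigcap_{h>i}F'_h\quad(0\le i\le\nu),\qquad
t:=\frac{9\,|Q_0|}{2\,|E|}.
\end{equation*}
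By independence, $\frac29|Q_0|\le|Q_i|\le\frac92|Q_0|$ and $2^\nu\le t\le5\cdot9^\nu$. The number $n_{2i}$ keeps the digits of the events that define $Q_i$, and none of the digits of the other events. Hence $R_{n_{2i}}1_E=|E|/|Q_i|\ge1/t$ on $Q_i$. The sets $Q_i\setminus F_{i+1}$ $(0\le i<\nu)$ are disjoint, and each has measure at least $|Q_0|/9=\frac2{81}\,t\,|E|$. So $E$ is a test of height $t$ and gain $2\nu/81\ge c\,\ell(t)\ge c\,\kappa(t)$.
\end{proof}

\end{document}
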